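\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title{The most likely hole in a high Gaussian peak is round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that the excursion set of an isotropic Gaussian field above a high level $u$ has a hole, of any shape, in which the field falls to $ru$, where $0\le r<1$. For cavities we find the exact large deviation rate, in every ambient dimension and at every depth, and prove that the conditioned field is asymptotically spherically symmetric. This covers the Gaussian covariance, the Mat\'ern covariances of index $3/2$ and $5/2$, and completely monotone covariances. For the Gaussian covariance we also treat holes of every dimension $k$. Round $k$-spheres give the exact rate when $r<r_k$, where $r_k>0$ and $r_k\to1$, and they give it up to a bounded additive error for all $r$. The main tools are a reflection inequality along rays and a waist theorem in the convex order.
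\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60G15, 60F10; secondary 60G60, 60G70, 55N31.\\
\emph{Keywords.} Gaussian field, excursion set, large deviations, persistent homology, waist inequality.}

\section{Introduction}

Let $X$ be a centered, sample continuous Gaussian field on $\R^d$, $d\ge2$, with covariance $EX(x)X(y)=R(|x-y|)$, $R(0)=1$. Fix a compact convex set $T$ with nonempty interior, and write
\[
A_u=\{x\in T:X(x)>u\}.
\]
Much is known about the chance that $A_u$ is nonempty for large $u$; see \cite{AT,AW}. Adler and Samorodnitsky \cite{AS} asked how likely it is to have a hole of a given dimension and depth. In the language of homology, always taken with $\mathbb Z_2$ coefficients, the question concerns
\begin{equation}\label{e:psi}
\Psi_k(u;r)=P\bigl(\text{the map }H_k(A_u)\to H_k(A_{ru})\text{ is not zero}\bigr),
\end{equation}
for $1\le k\le d-1$ and $0\le r<1$. This is the probability that some $k$-cycle above level $u$ cannot be filled in above level $ru$. It is thus the tail probability for long bars in the persistent homology of the field \cite{ABBSW}. When $k=d-1$, the event is that $A_u$ encloses a point at which $X\le ru$. We call such a hole a \emph{cavity}. In the plane every hole is a cavity.

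Building on the study of high paths in \cite{AMS}, the paper \cite{AS} developed large deviation bounds for prescribed compact families of shapes. It found the rate of the probability $\Psi_{\rm sp;c}(u;r)$ that $X>u$ on the boundary of some ball in $T$ and $X<ru$ at its center. It also considered the probability $\Psi_{\rm sp}(u;r)$, in which the low point may be anywhere in the ball. The two rates were shown to agree under a condition that was checked numerically for $R(t)=e^{-t^2}$ and $R(t)=e^{-t}$. These results bound $\Psi_{d-1}$ from below, and leave open whether some other shape is exponentially more likely than a sphere. Later work on high minima, such as \cite{CS,HN}, also fixes the set on which the field is high. On the topological side, Gayet \cite{Gayet} showed that the mean higher Betti numbers of $A_u$ are exponentially smaller than the mean number of components, and Thoppe and Krishnan \cite{TK} found their asymptotics for fields on a lattice. Neither paper considers depth.

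Here we solve the optimization over all shapes. We work with the following covariances, in which $t$ may of course be rescaled.
\begin{itemize}
\item[(A)] $R(t)=\int e^{-\lambda t}\,\nu(d\lambda)$ for a probability measure $\nu$ on $(0,\infty)$. This includes the Ornstein--Uhlenbeck covariance and $\exp(-t^a)$ for $0<a\le1$.
\item[(B)] The Mat\'ern covariances $R(t)=(1+t)e^{-t}$ and $R(t)=(1+t+t^2/3)e^{-t}$.
\item[(C)] The Gaussian, or Bargmann--Fock, covariance $R(t)=e^{-t^2/2}$.
\end{itemize}
Let $Z$ be the first coordinate of a uniform point of the unit sphere $S^k$, and put
\begin{equation}\label{e:J}
D_k(\rho)=E\,R\bigl(\rho\sqrt{2-2Z}\bigr),\qquad
V_k(r)=\max_{\rho>0}\frac{D_k(\rho)-R(\rho)^2}{(1-rR(\rho))^2},\qquad
J_k(r)=r^2+\frac1{V_k(r)}.
\end{equation}
We call a maximizing $\rho$ an \emph{optimal radius}. Our main result is that, if $T$ contains a ball of optimal radius, then
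\begin{equation}\label{e:main}
\lim_{u\to\infty}\frac1{u^2}\log\Psi_k(u;r)=-\frac12J_k(r)
\end{equation}
in two situations. The first is $k=d-1$, for all the covariances above and all $0\le r<1$. Here we also prove that the most likely cavity is round, and we obtain the equality of rates that was supported numerically in \cite{AS}. The second is covariance (C), for all $1\le k\le d-1$ and all $0\le r<r_k$. The threshold $r_k$ is positive, does not depend on $d$, and satisfies $1-r_k=O(1/k)$. For the remaining holes of the field (C), those with $k<d-1$ and $r\ge r_k$, we do not obtain the exact rate. We show that \eqref{e:main} is in error by at most $1$, while $J_k(r)\ge(k+1)/2$.

Section~\ref{s:ld} proves the lower bound in \eqref{e:main} and reduces the upper bound to a deterministic problem. To solve that problem we must place a measure of small energy on an arbitrary cycle. Section~\ref{s:spread} constructs the measure by a topological argument, and Section~\ref{s:energy} bounds its energy sharply. Cavities are treated in Section~\ref{s:cav}, and holes of every dimension in Section~\ref{s:all}.

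\section{Large deviations and round holes}\label{s:ld}

Throughout, $R$ is one of (A), (B), (C). It decreases strictly to $0$, and the field has a positive spectral density. Let $\cH$ be the reproducing kernel Hilbert space of $X$ on $\R^d$, with norm $\|\cdot\|$, and write $R_x=R(|\cdot-x|)$. In cases (B) and (C) we have $\cH\subset C^1(\R^d)$. The laws of $u^{-1}X$ in $C(T)$ satisfy a large deviation principle with speed $u^2$ and good rate function
\[
f\mapsto\tfrac12\min\{\|h\|^2:h\in\cH,\ h|_T=f\},\qquad \min\emptyset=\infty;
\]
see Theorems 3.4.5 and 3.4.12 in \cite{DS}.

Say that $f\in C(T)$ has a \emph{$k$-hole between $a$ and $b$}, where $a<b$, if some $k$-cycle in $T\cap\{f>b\}$ does not bound in $T\cap\{f>a\}$. Let $\cA_k(r)$ be the set of functions with a $k$-hole between $r$ and $1$, so that $\Psi_k(u;r)=P(u^{-1}X\in\cA_k(r))$. The cycle can be taken piecewise linear, with vertices in a fixed countable dense subset of $T$. Hence $\cA_k(r)$ is a Borel set. If $\sup_T|f-g|<\varepsilon<(1-r)/2$, then
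\[
\{g>1\}\subset\{f>1-\varepsilon\}\subset\{f>r+\varepsilon\}\subset\{g>r\}.
\]
Consequently,
\begin{equation}\label{e:closure}
\text{every $f\in\overline{\cA_k(r)}$ has a $k$-hole between $r+\varepsilon$ and $1-\varepsilon$, for all small $\varepsilon>0$.}
\end{equation}
For the upper bound in \eqref{e:main} we must show that $\|h\|^2\ge J_k(r)$ for every $h\in\cH$ with this property.

The candidate for equality is the function found in \cite{AS}. Let $\sigma_\rho$ be the uniform probability measure on the sphere of radius $\rho$ about the origin in $\R^{k+1}\times\{0\}$. Then $\int X\,d\sigma_\rho$ has variance $D_k(\rho)$. Its conditional variance given $X(0)$ is $D_k(\rho)-R(\rho)^2$, which is positive and tends to $0$ as $\rho\to0$ and as $\rho\to\infty$. In particular, optimal radii exist. Put
\begin{equation}\label{e:crater}
h_{\rho,r}=rR_0+\frac{1-rR(\rho)}{D_k(\rho)-R(\rho)^2}\Bigl(\int R_y\,\sigma_\rho(dy)-R(\rho)R_0\Bigr).
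\end{equation}
This is the unique element of least norm with $h(0)=r$ and $\int h\,d\sigma_\rho\ge1$. By symmetry it equals $1$ on the sphere. Writing $D=D_k(\rho)$ and $R=R(\rho)$,
\begin{equation}\label{e:norm}
\|h_{\rho,r}\|^2=r^2+\frac{(1-rR)^2}{D-R^2}=\frac1D+\frac{(R-rD)^2}{D(D-R^2)},
\end{equation}
and $J_k(r)$ is the minimum of this expression over $\rho$.

\begin{lemma}\label{l:J}
The function $J_k$ is continuous and strictly decreasing on $[0,1)$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{e:J} and $0\le R\le1$. Let $a<r$, and let $\rho$ be optimal for $a$. If $R(\rho)\ge rD_k(\rho)$, then \eqref{e:norm} gives $\|h_{\rho,r}\|<\|h_{\rho,a}\|$. Otherwise, since $R/D_k\to1$ at $0$, there is $\rho'<\rho$ with $R(\rho')=rD_k(\rho')$. Then $J_k(r)\le1/D_k(\rho')<1/D_k(\rho)\le J_k(a)$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $0\le r<1$, and let $T$ contain a ball of optimal radius $\rho$. If $k=d-1$, or if $R$ is as in {\rm(C)}, then
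$\liminf_{u\to\infty}u^{-2}\log\Psi_k(u;r)\ge-\frac12J_k(r)$.
\end{lemma}

\begin{proof}
Center the ball at $0$, let $S$ be the support of $\sigma_\rho$, and let $Y=\{0\}\times\R^{d-k-1}$. Since $S$ does not bound in $\R^d\setminus Y$, the open set
\begin{equation}\label{e:open}
\{f\in C(T):f>1\text{ on }S,\ f<r\text{ on }Y\cap T\}
\end{equation}
is contained in $\cA_k(r)$. In both cases the last bracket in \eqref{e:crater} vanishes on $Y$. So, for $a<r$ close to $r$, the set \eqref{e:open} contains $(1+\varepsilon)h_{\rho,a}$ once $\varepsilon>0$ is small enough. Apply the large deviation lower bound, and let $\varepsilon\downarrow0$ and then $a\uparrow r$.
\end{proof}

\section{Spread measures}\label{s:spread}

For $y\ne x$ let $\theta_x(y)=(y-x)/|y-x|$. A probability measure $\mu$ with compact support in $\R^d\setminus\{x\}$ is called \emph{$k$-spread about $x$} if
\begin{equation}\label{e:spread}
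\int\varphi(\theta_x(y)\cdot v)\,\mu(dy)\le E\varphi(Z)
\end{equation}
for every unit vector $v$ and every continuous convex $\varphi$ on $[-1,1]$. Taking $\varphi(z)=\pm z$ and $\varphi(z)=z^2$ gives
\begin{equation}\label{e:moments}
\int\theta_x\,d\mu=0,\qquad\int(q\cdot\theta_x)^2\,d\mu\le\frac{|q|^2}{k+1},\quad q\in\R^d.
\end{equation}
If a compact set $K$ encloses $x$, then every ray from $x$ meets $K$. The first point of $K$ on a uniformly random ray has a law that is $(d-1)$-spread about $x$. This is all we need for cavities. The following theorem, used in Section~\ref{s:all}, replaces this observation in higher codimension.

\begin{theorem}\label{t:waist}
Let $K\subset\R^d$ be compact and $1\le k\le d-1$. Let $\widehat K$ consist of $K$ and of all $x\notin K$ about which some probability measure on $K$ is $k$-spread. Then $\widehat K$ is compact, and every $k$-cycle in $K$ bounds in every open neighborhood of $\widehat K$.
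\end{theorem}

The statement is a relative of the waist inequalities of Almgren and Gromov \cite{Gromov} and of the Gehring link problem \cite{BS}, with the convex order in place of volume. The proof uses the classical min--max value of a homology class, in the manner of \cite{Viterbo}. Inequality \eqref{e:barrier} below is modeled on the barriers for mean curvature flow in \cite{AmS}.

\begin{proof}
\emph{Step 1: separation.} Let $\Gamma$ be the convex cone of finite sums $\Phi(\theta)=\sum_i\varphi_i(\theta\cdot v_i)$ on $S^{d-1}$, where $|v_i|=1$ and each $\varphi_i$ is a polynomial, convex on $[-1,1]$, with $E\varphi_i(Z)=0$. By Bernstein approximation it suffices to test \eqref{e:spread} on convex polynomials. The Hahn--Banach theorem in $C(K)$ then shows that a point $x\notin K$ lies outside $\widehat K$ if and only if
\begin{equation}\label{e:cert}
\Phi\circ\theta_x>0\text{ on }K\quad\text{for some }\Phi\in\Gamma.
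\end{equation}
This condition is open in $x$. By \eqref{e:moments}, $\widehat K$ lies in the convex hull of $K$. So $\widehat K$ is compact.

Suppose that a $k$-cycle $\zeta$ in $K$ does not bound in some neighborhood of $\widehat K$, which we may shrink to a compact polyhedral neighborhood. Let $n=d-1-k$. By Alexander duality, some $n$-cycle in the complement of this neighborhood has linking number $1$ with $\zeta$. By Thom's theorem \cite{Thom}, every $\mathbb Z_2$ homology class is the image of the fundamental class of a closed smooth manifold. We may therefore represent the $n$-cycle by a continuous map $\iota:N\to\R^d\setminus\widehat K$, where $N$ is a closed smooth $n$-manifold.

Let $M=N\times S^{d-1}$, and let $\xi\in H_{d-1}(M)$ be the image of $[N]\times\zeta$ under $(p,y)\mapsto(p,\theta_{\iota(p)}(y))$. Its projection to $H_{d-1}(S^{d-1})$ is the linking number, so $\xi\ne0$. By \eqref{e:cert} and a smooth partition of unity $(\chi_j)$ on $N$, there is a function
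\[
\Phi_0(p,\theta)=\sum_j\chi_j(p)\Phi^j(\theta),\qquad\Phi^j\in\Gamma,
\]
that is positive on a cycle representing $\xi$.

\emph{Step 2: a min--max value.} For smooth $\Phi:M\to\R$, let $c(\Phi)$ be the supremum of those $a$ for which $\xi$ is represented in $\{\Phi>a\}$. The functional $c$ is monotone and commutes with adding constants, so it is $1$-Lipschitz in the supremum norm. Also $c(\Phi)\le\max\Phi$ and $c(\Phi_0)>0$. Let $\Delta_k\Phi$ denote the sum of the $k$ largest eigenvalues of the spherical Hessian of $\Phi$ in the variable $\theta$. We claim that
\begin{equation}\label{e:select}
c(\Phi)\text{ is the value of $\Phi$ at a critical point at which }\Delta_k\Phi\ge0.
\end{equation}
If $\Phi$ is a Morse function, its superlevel sets grow by attaching one cell at each critical point, of dimension equal to the number of positive eigenvalues of the Hessian. The class $\xi$ can appear only when a cell of dimension $d-1$ is attached. Approximating a general $\Phi$ in $C^2$ by Morse functions, we get a critical point at level $c(\Phi)$ whose Hessian is nonnegative on a subspace of dimension $d-1=n+k$. The tangent space of $S^{d-1}$ has codimension $n$ in that of $M$, so it meets this subspace in dimension at least $k$. This proves \eqref{e:select}.

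\emph{Step 3: heat flow.} Let $L_k\varphi=(1-z^2)\varphi''-kz\varphi'$, the Laplacian of $S^k$ on functions of one coordinate. Its semigroup acts on the polynomials of each degree, preserves positivity on $[-1,1]$, and satisfies $e^{\tau L_k}\varphi\to E\varphi(Z)$ as $\tau\to\infty$. It also preserves convexity, because $(L_k\varphi)''=(L_{k+4}-2k-2)\varphi''$. Define $\Phi_\tau$ by applying $e^{\tau L_k}$ to every polynomial in the chosen representation of $\Phi_0$. Then $\Phi_\tau\to0$ uniformly.

With $z=\theta\cdot v$, the spherical Hessian of $\varphi(z)$ is $\varphi''\,\nabla z\otimes\nabla z-z\varphi'\,\mathrm{Id}$, and $|\nabla z|^2=1-z^2$. If $\varphi$ is convex, the trace of this Hessian on any $k$-plane is at most $L_k\varphi$. Summing, we obtain
\begin{equation}\label{e:barrier}
\partial_\tau\Phi_\tau\ge\Delta_k\Phi_\tau.
\end{equation}

Fix $\tau\ge0$ and $\varepsilon>0$. Choose a smooth $\chi\ge0$ on $M$, supported in $\{\partial_\tau\Phi_\tau\le-\varepsilon/2\}$, with $\partial_\tau\Phi_\tau\ge-\chi-\varepsilon$. By \eqref{e:barrier}, $\Delta_k(\Phi_\tau-\delta\chi)<0$ on the support of $\chi$ for all small $\delta\ge0$. For such $\delta$, the critical point of $\Phi_\tau-\delta\chi$ given by \eqref{e:select} lies outside this support. So $c(\Phi_\tau-\delta\chi)$ is a critical value of $\Phi_\tau$. It is continuous in $\delta$, hence constant by Sard's theorem. Since $\Phi_{\tau+\delta}\ge\Phi_\tau-\delta\chi-2\varepsilon\delta$ for small $\delta$, we get
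\[
c(\Phi_{\tau+\delta})\ge c(\Phi_\tau)-2\varepsilon\delta.
\]
The continuous function $\tau\mapsto c(\Phi_\tau)$ thus has a nonnegative lower right derivative everywhere, and is nondecreasing. This contradicts $c(\Phi_0)>0$ and $\Phi_\tau\to0$.
\end{proof}

\section{Energy estimates}\label{s:energy}

Let $\cH_0$ be the space of $g\in\cH$ with $g(0)=0$ in case (A), and with $g(0)=0$ and $\nabla g(0)=0$ in cases (B) and (C). Its reproducing kernel $C(y,y')$ is the corresponding conditional covariance of $X$. For $0\le r<1$ define
\[
\cE_r(\mu)=\iint\frac{C(y,y')}{(1-rR(|y|))(1-rR(|y'|))}\,\mu(dy)\,\mu(dy').
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
\Bigl(\int\frac{g(y)}{1-rR(|y|)}\,\mu(dy)\Bigr)^2\le\|g\|^2\,\cE_r(\mu),\qquad g\in\cH_0.
\end{equation}
We have $\cE_r(\sigma_\rho)=V_k(r)$ at an optimal radius. We now show that the energy cannot be raised by letting the radius depend on the direction. The first result rests on the reflection positivity of the Yukawa potential, a standard fact in Euclidean field theory \cite{GJ}.

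\begin{theorem}\label{t:AB}
Let $R$ be as in {\rm(A)} or {\rm(B)}. Let $\mu$ be a probability measure with compact support in $\R^d\setminus\{0\}$, under which $\theta_0$ is uniform on $S^{d-1}$. Then $\cE_r(\mu)\le V_{d-1}(r)$. Equality holds only if $\mu=\sigma_\rho$ for an optimal radius $\rho$.
\end{theorem}

\begin{proof}
Write $C(y,y')=C_z(t,t')$, where $t=|y|$, $t'=|y'|$ and $z=\theta_0(y)\cdot\theta_0(y')$. Let $\delta_z=(t^2+t'^2-2tt'z)^{1/2}$. Call a symmetric kernel on $(0,\infty)$ \emph{positive} if its $2\times2$ matrix at any two distinct points is positive definite. We claim that $C_z$ is positive for $-1<z<1$.

For $z=\cos2a$ with $0<a<\pi/2$, the Fourier representation of the Yukawa potential in $\R^3$ gives
\[
\frac{e^{-\delta_z}}{\delta_z}=\frac1{2\pi}\int_{\R^2}
\exp\Bigl\{-(t+t')\sqrt{1+|p|^2}\,\sin a+i(t-t')p_1\cos a\Bigr\}\frac{dp}{\sqrt{1+|p|^2}}.
\]
This is the Gram kernel of functions of $p$ that are pairwise non-proportional, so it is positive. Let $R^0,R^1,R^2$ denote $e^{-t}$ and the two covariances in (B). Their conditional kernels are
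\begin{align*}
C^0_z&=R^0(\delta_z)-R^0(t)R^0(t'),\\
C^1_z&=R^1(\delta_z)-R^1(t)R^1(t')-ztt'R^0(t)R^0(t'),\\
C^2_z&=R^2(\delta_z)-R^2(t)R^2(t')-\tfrac13ztt'R^1(t)R^1(t').
\end{align*}
At $z=-1$ they equal $0$, $0$ and $\frac29(tt')^2e^{-t-t'}$. Differentiating in $z$ and integrating back gives
\begin{gather*}
C^0_z=tt'\int_{-1}^z\frac{e^{-\delta_w}}{\delta_w}\,dw,\qquad
C^1_z=tt'\int_{-1}^zC^0_w\,dw,\\
C^2_z=\frac{1+3z^2}{18}(tt')^2e^{-t-t'}+\frac{tt'}3\int_{-1}^zC^1_w\,dw.
\end{gather*}
All three are therefore positive. In case (A), $C_z(t,t')$ is the sum of $\int C^0_z(\lambda t,\lambda t')\,\nu(d\lambda)$ and the covariance of $e^{-\lambda t}$ and $e^{-\lambda t'}$ under $\nu$. This proves the claim.

It follows that
\[
\frac{2C_z(t,t')}{(1-rR(t))(1-rR(t'))}\le\frac{C_z(t,t)}{(1-rR(t))^2}+\frac{C_z(t',t')}{(1-rR(t'))^2},
\]
with strict inequality when $t\ne t'$. For fixed $y$, the variable $z$ has the law of $Z$ under $\mu(dy')$, and $EC_Z(t,t)=D_{d-1}(t)-R(t)^2$. Integration gives $\cE_r(\mu)\le V_{d-1}(r)$. Equality forces $|y|$ to be $\mu$-a.s.\ constant and optimal.
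\end{proof}

In case (C) the kernel $C_z$ is not positive for $z<0$. We shall replace it by a majorant that is tangent to it at the optimal radius. Put
\[
\omega(v)=e^v-1-v,\qquad G(s)=E\omega(sZ),\qquad\ell(s)=e^{s/2}-r,\qquad\psi(s)=\frac{\sqrt s}{\ell(s)}.
\]
With $s=|y|^2$ and $s'=|y'|^2$, we have
\[
V_k(r)=\max_{s>0}\frac{G(s)}{\ell(s)^2},\qquad
\cE_r(\mu)=\iint\frac{\omega(y\cdot y')}{\ell(s)\ell(s')}\,\mu(dy)\,\mu(dy').
\]
Let $s_*$ be a point at which the maximum is attained.

\begin{theorem}\label{t:C}
Let $R$ be as in {\rm(C)}, $1\le k\le d-1$ and $0\le r<1$. There is a continuous function $\gamma:(0,\infty)\to[0,1)$, vanishing only at $s_*$, such that
\begin{equation}\label{e:energy}
\cE_r(\mu)\le V_k(r)\Bigl(1-\int\gamma(|y|^2)\,\mu(dy)\Bigr)
\end{equation}
for every $\mu$ that is $k$-spread about $0$. Moreover, for an absolute constant $c_0>0$,
\begin{equation}\label{e:two}
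c_0(1-r)\bigl(\psi(s)-\psi(s')\bigr)^2\le\frac{\gamma(s)}{\ell(s')}+\frac{\gamma(s')}{\ell(s)},\qquad s,s'>0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the optimal radius.} We first show that
\begin{equation}\label{e:sstar}
s_*\le4,\qquad s_*^2\le32(1-r).
\end{equation}
Stationarity at $s_*$ reads $r=e^{s_*/2}(1-G(s_*)/G'(s_*))$. The quantity $sG'(s)/G(s)$ is the mean of $n\in\{2,4,\dots\}$ under weights proportional to $EZ^ns^n/n!$. Since $EZ^{n+2}/EZ^n=(n+1)/(n+k+1)$ for even $n$, this mean decreases in $k\ge0$. For $k=0$ we have $G/G'=\tanh(s/2)$, and so $r\le1/\cosh(s_*/2)$ for every $k$. For $k=1$, in terms of modified Bessel functions,
\[
G(s)-G'(s)=E\bigl[(1-Z)e^{sZ}\bigr]-1=I_0(s)-I_1(s)-1.
\]
This is convex, vanishes at $0$, and is positive at $4$, because $I_0(4)>11.3$ and $I_1(4)<9.8$. Hence $G/G'>1$ on $[4,\infty)$ for every $k\ge1$. As $r\ge0$, we get $s_*\le4$. The second bound in \eqref{e:sstar} follows from this if $r\le1/2$, and from $1+s_*^2/8\le1/r$ if $r\ge1/2$.

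\emph{Step 2: a convex majorant.} For $t\ge0$ define the nonnegative functions
\[
\alpha(t)=(2+t)e^{-t}-2+t,\qquad\beta(t)=1-(1+t)e^{-t},\qquad\kappa(t)=\tfrac1{40}(t-1)_+^2.
\]
The function $w\mapsto\omega(-tw)/w=t\int_0^1(1-e^{-twv})\,dv$ is concave, and its tangent at $w=1$ is $\alpha(t)+\beta(t)w$. Thus
\begin{equation}\label{e:tangent}
\omega(-tw)\le\alpha(t)w+\beta(t)w^2,\qquad w>0.
\end{equation}
With $w=s/s_*$ and $t=s_*|z|$, set
\[
\varphi_s(z)=\begin{cases}\omega(sz),&0\le z\le1,\\
\alpha(t)w+\beta(t)w^2+\kappa(t)w(w-1)^2,&-1\le z<0.\end{cases}
\]
Then
\begin{equation}\label{e:major}
\omega\bigl(z\sqrt{ss'}\bigr)\le\sqrt{\varphi_s(z)\varphi_{s'}(z)}.
\end{equation}
For $z\ge0$ this is the Cauchy--Schwarz inequality for the power series of $\omega$. For $z<0$, apply \eqref{e:tangent} at $\sqrt{ss'}/s_*$ and then the Cauchy--Schwarz inequality.

The term with $\kappa$ makes $\varphi_s$ convex. Indeed, on $z<0$ the function is $C^1$, and for $t\neq1$ its second derivative in $t$ is
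\[
we^{-t}\bigl(t+w(1-t)\bigr)+\kappa''(t)w(w-1)^2.
\]
This is clearly nonnegative for $t<1$. For $t>1$, use
\[
t+w(1-t)=1-(w-1)(t-1)\ge-\tfrac14(w-1)^2(t-1)^2,\qquad\tfrac14(t-1)^2e^{-t}\le e^{-3}<\tfrac1{20}.
\]
So $\varphi_s$ is convex on each side of $0$. Since $\varphi_s\ge0=\varphi_s(0)$, it is convex on $[-1,1]$.

Let $M(s)=E\varphi_s(Z)$, $V=V_k(r)$ and $\gamma=1-M/(V\ell^2)$. By \eqref{e:major}, the inequality of the means, and \eqref{e:spread} with $v=\theta_0(y)$,
\[
\cE_r(\mu)\le\iint\frac{\varphi_s(\theta_0(y)\cdot\theta_0(y'))}{\ell(s)^2}\,\mu(dy')\,\mu(dy)\le\int\frac{M(s)}{\ell(s)^2}\,\mu(dy).
\]
This is \eqref{e:energy}.

\emph{Step 3: positivity of $\gamma$.} Write $M(s)=\sum_{n\ge1}M_ns^n/n!$ and $U=s_*Z_-$. Then $M_n=EZ_+^n$ for $n\ge4$, and
\[
M_2=EZ_+^2+\frac2{s_*^2}E\bigl[\beta(U)-2\kappa(U)\bigr],\qquad M_3=EZ_+^3+\frac6{s_*^3}E\kappa(U).
\]
On $[1,4]$ the concave function $\beta(t)$ exceeds the convex function $(2+3/t)\kappa(t)$, because it does so at both endpoints: at $t=4$ the values are $1-5e^{-4}$ and $99/160$. Since $U\le s_*\le4$, it follows that $\beta(U)\ge(2+3/s_*)\kappa(U)$. Hence $M_2\ge M_3\ge M_4\ge\cdots$.

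For $0\le\vartheta<1$, consider the entire function $P_\vartheta=(\gamma-\vartheta)\ell^2=(1-\vartheta)\ell^2-M/V$. Its constant term is positive, and
\[
P_\vartheta^{(n)}(0)=(1-\vartheta)(1-2^{1-n}r)-M_n/V
\]
is nondecreasing in $n\ge2$. So, whatever the sign of the linear term,
\begin{equation}\label{e:signs}
\text{the indices of the negative Taylor coefficients of $P_\vartheta$ form an interval.}
\end{equation}

By construction, $M$ and $G$ have the same value and derivative at $s_*$. Thus $P_0$ has a double zero there, and
\[
P_0(s_*w)=\sum_{n\ge0}b_nw^n=(1-w)^2\sum_{n\ge0}Q_nw^n,
\]
where both series are entire. Here $Q_n=\sum_{j\le n}S_j$ with $S_n=\sum_{j\le n}b_j$, and both $Q_n$ and $S_n$ tend to $0$. By \eqref{e:signs}, $S_n$ starts positive, rises, falls, and then rises to $0$. So it is first nonnegative and then nonpositive. Therefore $Q_n$ rises and then falls to $0$, and every $Q_n$ is nonnegative. As $Q_0=(1-r)^2$, we conclude that
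\begin{equation}\label{e:gamma}
\gamma(s)\ge\frac{(1-r)^2(1-s/s_*)^2}{\ell(s)^2}.
\end{equation}

Next take $\vartheta=\gamma(2s_*)$. By Descartes' rule of signs for power series \cite[Part V, Chapter 1]{PS}, the number of positive zeros of $P_\vartheta$, counted with multiplicity, is at most the number of sign changes of its coefficients. By \eqref{e:signs} this is at most two. Since $P_\vartheta(0)>0>P_\vartheta(s_*)$, one zero lies in $(0,s_*)$, and the other is a simple zero at $2s_*$. Hence
\begin{equation}\label{e:tail}
\gamma(s)\ge\gamma(2s_*)\qquad\text{for }s\ge2s_*.
\end{equation}

\emph{Step 4: proof of \eqref{e:two}.} Let $\varepsilon=1-r$ and $\bar\ell=\ell(2s_*)$, and let $B$ denote absolute constants. By \eqref{e:sstar}, both $s_*$ and $\bar\ell$ are at most $B\sqrt\varepsilon$. Note also that $\ell(s)\ge s/2$, so $\psi^2\le2/\ell$. We may assume that $s\le s'$.

If $s'\ge2s_*$, then $\gamma(s')\ge\varepsilon^2/\bar\ell^{\,2}\ge\varepsilon/B$ by \eqref{e:gamma} and \eqref{e:tail}. Since $(\psi(s)-\psi(s'))^2\le2/\ell(s)$, this gives \eqref{e:two}.

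Now let $s'\le2s_*$. For any $v\le2s_*$ we have $|\ell(v)-\ell(s_*)|\le e^4\ell(s_*)|1-v/s_*|$, and so
\[
|\psi(v)-\psi(s_*)|\le\frac{|\sqrt v-\sqrt{s_*}|}{\ell(v)}+\frac{\sqrt{s_*}\,|\ell(v)-\ell(s_*)|}{\ell(v)\ell(s_*)}
\le B\sqrt{s_*}\,\frac{|1-v/s_*|}{\ell(v)}\le\frac{B\sqrt{s_*\gamma(v)}}{\varepsilon}.
\]
Therefore
\[
\bigl(\psi(s)-\psi(s')\bigr)^2\le\frac{Bs_*\bar\ell}{\varepsilon^2}\Bigl(\frac{\gamma(s)}{\ell(s')}+\frac{\gamma(s')}{\ell(s)}\Bigr),
\]
and $s_*\bar\ell\le B\varepsilon$ completes the proof.
\end{proof}

\section{Cavities}\label{s:cav}

In this section $k=d-1$. Let $\cM$ be the set of functions $h_{\rho,r}(\cdot-x)$, where $\rho$ is an optimal radius and the ball of radius $\rho$ about $x$ lies in $T$.

\begin{theorem}\label{t:cav}
Let $R$ be as in {\rm(A)}, {\rm(B)} or {\rm(C)}, let $d\ge2$ and $0\le r<1$, and let $T$ contain a ball of optimal radius. Then
\[
\lim_{u\to\infty}\frac1{u^2}\log\Psi_{d-1}(u;r)=-\frac12J_{d-1}(r).
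\]
Furthermore, for every $\eta>0$,
\[
\lim_{u\to\infty}P\Bigl(\inf_{h\in\cM}\sup_T|u^{-1}X-h|\ge\eta\ \Big|\ u^{-1}X\in\cA_{d-1}(r)\Bigr)=0.
\]
\end{theorem}

\begin{proof}
Let $h\in\cH$ with $h|_T\in\overline{\cA_{d-1}(r)}$. We show that
\begin{equation}\label{e:goal}
\|h\|^2\ge J_{d-1}(r),\quad\text{with equality only if }h\in\cM.
\end{equation}
By \eqref{e:closure}, for small $\varepsilon>0$ there is a piecewise linear $(d-1)$-cycle, with support $K_\varepsilon\subset T\cap\{h>1-\varepsilon\}$, that does not bound in $T\cap\{h>r+\varepsilon\}$. By Alexander duality, it does bound in the union of $K_\varepsilon$ and the bounded components of $\R^d\setminus K_\varepsilon$. This union lies in $T$. So one of these components contains a point at which $h\le r+\varepsilon$.

Let $x_\varepsilon$ minimize $h$ over the closure of that component. It is an interior point, so $\nabla h(x_\varepsilon)=0$ in cases (B) and (C). Let $\mu_\varepsilon$ be the law of the first point of $K_\varepsilon$ on a uniformly random ray from $x_\varepsilon$. By uniform continuity of $h$ on $T$, the distance from $x_\varepsilon$ to $K_\varepsilon$ stays bounded away from $0$. Passing to a subsequential limit as $\varepsilon\to0$, we obtain a point $x\in T$ and a probability measure $\mu$ on $T\cap\{h\ge1\}$ under which $\theta_x$ is uniform. We have $a:=h(x)\le r$, and $\nabla h(x)=0$ in cases (B) and (C).

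Translate $x$ to $0$. Then $g=h-aR_0\in\cH_0$ and $\|h\|^2=a^2+\|g\|^2$. Let $b=\max(a,0)$. On the support of $\mu$ we have $g\ge1-bR_0$. So \eqref{e:CS}, together with Theorem~\ref{t:AB} or Theorem~\ref{t:C}, gives
\[
1\le\|g\|^2\,\cE_b(\mu)\le\|g\|^2\,V_{d-1}(b).
\]
By Lemma~\ref{l:J},
\[
\|h\|^2\ge a^2+\frac1{V_{d-1}(b)}\ge J_{d-1}(b)\ge J_{d-1}(r).
\]
Equality forces $a=b=r$ and $\cE_r(\mu)=V_{d-1}(r)$. The same two theorems then give $\mu=\sigma_\rho$ with $\rho$ optimal. The uniqueness property of \eqref{e:crater} yields $h=h_{\rho,r}$, which proves \eqref{e:goal}.

The first assertion follows from \eqref{e:goal} and Lemma~\ref{l:lower}. For the second, consider the closed set of functions in $\overline{\cA_{d-1}(r)}$ at distance at least $\eta$ from $\cM$. If the infimum of the good rate function over this set is finite, it is attained. By \eqref{e:goal} it is strictly larger than $\frac12J_{d-1}(r)$.
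\end{proof}

\begin{corollary}\label{c:AS}
Under the assumptions of Theorem~\ref{t:cav},
\[
\lim_{u\to\infty}\frac1{u^2}\log\Psi_{\rm sp}(u;r)=\lim_{u\to\infty}\frac1{u^2}\log\Psi_{\rm sp;c}(u;r)=-\frac12J_{d-1}(r).
\]
\end{corollary}

\begin{proof}
We have $\Psi_{\rm sp;c}\le\Psi_{\rm sp}\le\Psi_{d-1}$. The lower bound obtained from the set \eqref{e:open} applies to $\Psi_{\rm sp;c}$.
\end{proof}

For $r<1$ and $T$ as above, this gives the conclusion of \cite[Theorem 4.3]{AS} without its hypothesis. It covers both covariances examined numerically there, in every dimension $d\ge2$.

\begin{example}
For the planar field with covariance (C), the only holes are loops, and their rate is given by
\[
J_1(r)=r^2+\min_{s>0}\frac{(e^{s/2}-r)^2}{I_0(s)-1}.
\]
Numerically, $J_1(1/2)\approx4.09$ with optimal radius about $1.44$, and $J_1(0)\approx5.17$ with optimal radius about $1.78$. For cavities in $\R^3$, replace $I_0(s)$ by $(\sinh s)/s$.
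\end{example}

\section{Holes of every dimension}\label{s:all}

We now take $R(t)=e^{-t^2/2}$ and any $1\le k\le d-1$. With $c_0$ from Theorem~\ref{t:C}, let
\[
r_k=\frac{c_0(k+1)}{1+c_0(k+1)}.
\]
For cavities we could put the low point at a local minimum of $h$. Now it has to lie in the set $\widehat K$ of Theorem~\ref{t:waist}, which need not contain a critical point. The first lemma below shows that a limited gradient is harmless. The second arranges that limit, at the price of letting the function depend on the point.

We use the Fock representation of $\cH$. Given $x\in\R^d$, every $f\in\cH$ can be written as
\begin{equation}\label{e:fock}
e^{|y|^2/2}f(x+y)=a+q\cdot y+F(y),\qquad\|f\|^2=a^2+|q|^2+\|F\|_\omega^2.
\end{equation}
Here $a=f(x)$, $q=\nabla f(x)$, and $F$ ranges over the Hilbert space with reproducing kernel $\omega(y\cdot y')$, whose norm is $\|\cdot\|_\omega$.

\begin{lemma}\label{l:grad}
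Let $0<r<1$, and let $\mu$ be $k$-spread about $x$. Suppose that $f\in\cH$ satisfies $f\ge1$ on the support of $\mu$, and that
\[
f(x)+\frac{|\nabla f(x)|^2}{2r}\le r.
\]
Then $\|f\|^2\ge J_k(r)-2$. If $r\le r_k$, then $\|f\|^2\ge J_k(r)$.
\end{lemma}

\begin{proof}
Take $x=0$ and use \eqref{e:fock}. Let $b=\frac12(a+\sqrt{a^2+2|q|^2})$ and $\delta=b-a$. Then
\[
0\le b\le r,\qquad\delta\ge0,\qquad|q|^2=2b\delta,\qquad a^2+|q|^2=b^2+\delta^2.
\]
Define $\ell,\psi,\gamma$ and $V=V_k(b)$ with $b$ in place of $r$, and evaluate the three functions at $s=|y|^2$. Put
\[
A=\int\frac{d\mu}{\ell},\qquad\bar\gamma=\int\gamma\,d\mu,\qquad\eta=\frac{b\operatorname{Var}_\mu\psi}{(k+1)A}.
\]
Let $m=\max_{s>0} s/\ell(s)$, so that $2/(e-b)\le m\le2$. Since $\psi^2\le m/\ell$, we have $\eta\le bm/(k+1)<1$. By \eqref{e:moments},
\[
\Bigl|\int\psi\;q\cdot\theta_0\,d\mu\Bigr|\le|q|\sqrt{\frac{\operatorname{Var}_\mu\psi}{k+1}}=\sqrt{2\delta A\eta}\le\delta A+\frac\eta2.
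\]
On the support of $\mu$ we have $F\ge\ell+\delta-q\cdot y$. Hence $\int F/\ell\,d\mu\ge1-\eta/2$. By \eqref{e:CS} and \eqref{e:energy},
\begin{equation}\label{e:cost}
\|f\|^2\ge b^2+\|F\|_\omega^2\ge b^2+\frac{1-\eta}{V(1-\bar\gamma)}.
\end{equation}

Integrating \eqref{e:two} against $\mu\times\mu$ gives $c_0(1-b)\operatorname{Var}_\mu\psi\le A\bar\gamma$. If $r\le r_k$, then $b\le c_0(k+1)(1-b)$, and so $\eta\le\bar\gamma$. In that case \eqref{e:cost} gives $\|f\|^2\ge J_k(b)\ge J_k(r)$.

In general, $G(s)\ge s^2/(2k+2)$ implies $V\ge m^2/(2k+2)$. Thus $\eta/V\le2b/m\le b(e-b)<2$, and \eqref{e:cost} gives $\|f\|^2\ge J_k(b)-2\ge J_k(r)-2$.
\end{proof}

\begin{lemma}\label{l:deform}
Let $0\le r<r'<1$, and suppose that $h\in\cH$ has a $k$-hole between $r$ and $1$. Then there are a point $x$, a measure $\mu$ that is $k$-spread about $x$, and $f\in\cH$ such that
\[
\|f\|\le\|h\|,\qquad f\ge1\text{ on the support of }\mu,\qquad f(x)+\frac{|\nabla f(x)|^2}{2r'}\le r'.
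\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a $k$-cycle, with support $K\subset T\cap\{h>1\}$, that does not bound in $T\cap\{h>r\}$. Let
\[
\cF=\{f\in\cH:f\ge1\text{ on }K,\ \|f\|\le\|h\|\}.
\]
Put $t_1=1/(2r')$, $\varepsilon=(r'-r)/4$ and $\eta=\varepsilon/\|h\|^2$. For $0\le t\le t_1$ and $x\in\R^d$, define
\[
\Lambda_t(x)=\min_{f\in\cF}\bigl(f(x)+t|\nabla f(x)|^2+\eta\|f\|^2\bigr).
\]
Note that $\Lambda_t\ge1$ on $K$. Suppose that the lemma fails. Then $\Lambda_{t_1}>r'$ on all of $\widehat K$. We shall deduce that $\zeta$ bounds in $T\cap\{h>r\}$.

\emph{Step 1: the minimizer.} The objective is strongly convex in $f$, and it is continuous in $(t,x)$ uniformly over $\cF$. So the minimizer $f$ is unique and depends continuously in norm on $(t,x)$. By the envelope theorem, $\Lambda$ is $C^1$, and with $q=\nabla f(x)$,
\[
\partial_t\Lambda=|q|^2,\qquad\nabla\Lambda=q+2t\,\nabla^2f(x)\,q.
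\]
Write the minimizer as in \eqref{e:fock}. Let $F^+$ be the metric projection of $F$ onto the closed convex cone generated by the functions $y\mapsto\omega(y\cdot v)$, $v\in K-x$. Then $\|F^+\|_\omega\le\|F\|_\omega$. Also $F-F^+$ has a nonpositive inner product with each generator, which says that $F^+\ge F$ on $K-x$. Replacing $F$ by $F^+$ therefore keeps $f$ in $\cF$ and does not increase the objective. By uniqueness, $F=F^+$.

Each generator has Hessian $v\otimes v$ at $0$. Hence $\nabla^2F(0)\ge0$, that is, $\nabla^2f(x)\ge-f(x)\,\mathrm{Id}$. Let $\delta=\varepsilon/r'$. On the closed set $\Sigma=\{(t,x):\Lambda_t(x)\le r+3\varepsilon\}$ we have $f(x)\le r'-\varepsilon$, so
\begin{equation}\label{e:descent}
q\cdot\nabla\Lambda\ge(1-2tf(x))|q|^2\ge\delta\,\partial_t\Lambda.
\end{equation}

\emph{Step 2: removing the gradient term.} By \eqref{e:descent}, at each point of $\Sigma$ the vector $W=-q/\delta$ satisfies $\partial_t\Lambda+W\cdot\nabla\Lambda\le0$. These vectors are uniformly bounded, and $\Sigma$ is disjoint from $[0,t_1]\times K$. A partition of unity gives a smooth bounded vector field $W_t(x)$, vanishing on $K$, such that
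\[
\partial_t\Lambda+W\cdot\nabla\Lambda\le\varepsilon/t_1\quad\text{on }\Sigma.
\]
Let $\Theta$ be its flow from time $0$ to time $t_1$. This is a diffeomorphism of $\R^d$ that fixes $K$ pointwise. Along a trajectory starting in $\{\Lambda_0\le r+\varepsilon\}$, the value of $\Lambda$ never exceeds $r+2\varepsilon$. So $\Theta^{-1}$ maps $\{\Lambda_{t_1}>r'\}$ into $\{\Lambda_0>r+\varepsilon\}$.

The set $\{\Lambda_{t_1}>r'\}$ is an open neighborhood of $\widehat K$, so $\zeta$ bounds in it by Theorem~\ref{t:waist}. Applying $\Theta^{-1}$, we see that $\zeta$ bounds in $\{\Lambda_0>r+\varepsilon\}$. By the choice of $\eta$, this set is contained in $\{\phi>r\}$, where $\phi(x)=\min_{f\in\cF}f(x)$.

\emph{Step 3: returning to $T$.} The minimax theorem, applied on the weakly compact ball $\|f\|\le\|h\|$, gives
\[
\phi(x)=\sup_\nu\Bigl(\nu(K)-\|h\|\,\Bigl\|\int R_y\,\nu(dy)-R_x\Bigr\|\Bigr),
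\]
where $\nu$ ranges over the finite positive measures on $K$. The square of the last norm depends on $x$ only through the term $-2\int R(|x-y|)\,\nu(dy)$. The nearest point projection $\pi$ onto $T$ fixes $K$ and does not increase distances to points of $K$. Since $h\in\cF$, we get
\[
h(\pi x)\ge\phi(\pi x)\ge\phi(x).
\]
So $\pi$ carries a filling of $\zeta$ in $\{\phi>r\}$ to a filling in $T\cap\{h>r\}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t:all}
Let $R(t)=e^{-t^2/2}$, $1\le k\le d-1$ and $0\le r<1$, and let $T$ contain a ball of optimal radius. If $r<r_k$ or $k=d-1$, then
\[
\lim_{u\to\infty}\frac1{u^2}\log\Psi_k(u;r)=-\frac12J_k(r)=-\frac12\Bigl(r^2+\min_{s>0}\frac{(e^{s/2}-r)^2}{Ee^{sZ}-1}\Bigr).
\]
In all cases,
\[
-\frac12J_k(r)\le\liminf_{u\to\infty}\frac1{u^2}\log\Psi_k(u;r)\le\limsup_{u\to\infty}\frac1{u^2}\log\Psi_k(u;r)\le-\frac12J_k(r)+1.
\]
\end{theorem}

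\begin{proof}
The case $k=d-1$ is Theorem~\ref{t:cav}, and the lower bound is Lemma~\ref{l:lower}. Let $h\in\cH$ with $h|_T\in\overline{\cA_k(r)}$, and fix $r'\in(r,1)$. By \eqref{e:closure}, for small $\varepsilon>0$ the function $h/(1-\varepsilon)$ has a $k$-hole between $(r+\varepsilon)/(1-\varepsilon)<r'$ and $1$. Apply Lemmas~\ref{l:deform} and~\ref{l:grad}, and let $\varepsilon\downarrow0$. We obtain $\|h\|^2\ge J_k(r')-2$, and $\|h\|^2\ge J_k(r')$ if $r'\le r_k$. Now let $r'\downarrow r$, using Lemma~\ref{l:J}, and apply the large deviation upper bound.
\end{proof}

\begin{remark}
The rate does not depend on $d$, so the extra room for bending a cycle in a larger space does not help. It grows at least linearly in $k$. Indeed, $EZ^n\le1/(k+1)$ for even $n\ge2$, and comparing Taylor coefficients gives $G(s)\le2(e^{s/2}-1)^2/(k+1)$. Hence $J_k(r)\ge(k+1)/2$. The two bounds in Theorem~\ref{t:all} therefore agree up to a factor $1+O(1/k)$, uniformly in $r$ and $d$.
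\end{remark}

\begin{remark}
The constant $c_0$ is effective but small, and we have not tried to optimize it. The restriction $r<r_k$ enters only through the inequality $\eta\le\bar\gamma$ in Lemma~\ref{l:grad}. We expect that \eqref{e:main} holds for covariance (C) for all $k$ and all $0\le r<1$, but for $k<d-1$ and $r\ge r_k$ this remains open.
\end{remark}

\end{document}
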